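\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Age}{\mathrm{Age}}
\newcommand{\col}{\mathrm{col}}

\title{Classification of strongly homogeneous 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 3-graph is a complete graph whose edges are colored with three colors. Countable homogeneous 3-graphs have been classified when they are finite, imprimitive, or metric of diameter~3. The infinite primitive case, which contains continuum many structures, has remained open in general.

We settle this case for strongly homogeneous 3-graphs, those whose age has strong amalgamation. A primitive one either has free amalgamation or is, up to renaming the colors, a single exceptional 3-graph defined by three forbidden triangles. Together with Cherlin's treatment of the imprimitive case, this completes the classification of strongly homogeneous 3-graphs. The proof is elementary and relies on no earlier classification.
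\end{abstract}

\section{Introduction}

A countable structure is \emph{homogeneous} if every isomorphism between two of its finite substructures extends to an automorphism. Complete lists of such structures exist for few signatures, the best known being graphs~\cite{LW} and directed graphs~\cite{Ch98}; see the survey~\cite{Mac}. A graph can be viewed as a complete graph with edges in two colors. The next symmetric case is therefore that of \emph{3-graphs}, complete graphs with edges in three colors. Finite homogeneous 3-graphs were classified by Lachlan~\cite{La}, and infinite imprimitive ones by Cherlin~\cite{Ch99}. This leaves the infinite primitive ones.

Two kinds of these are known. Following Henson~\cite{He}, one may fix a color and forbid an arbitrary family of finite configurations in the other two colors. This gives the 3-graphs with \emph{free amalgamation}, and there are continuum many of them. Up to renaming the colors there is one further known example, defined by three forbidden triangles~\cite[Appendix]{Ch98}. The classification thus comes down to the following question.

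\begin{problem}\label{prob}
Is every infinite primitive homogeneous 3-graph of one of these two kinds?
\end{problem}

Lasota and Pi\'orkowski~\cite{LP} studied 3-graphs as data domains of Petri nets. They showed that a \emph{strongly} homogeneous 3-graph either admits a well quasi-order or contains arbitrarily long induced paths, and they proposed their analysis as a step towards a classification.

\paragraph{Contributions.}
We answer Problem~\ref{prob} positively for all strongly homogeneous 3-graphs (Theorem~\ref{thm:main}). With~\cite{Ch99}, this classifies the entire class of structures considered in~\cite{LP}.

The usual method builds the required finite configurations from a few generators by long chains of explicit amalgamations. We instead study a fixed structure through its definable sets. We choose a color $t$ that occurs inside every infinite definable set, and prove that every orbit over a finite set is connected in this color. Connectivity then lets us change the colors from one vertex to a $t$-edge step by step. The argument does not depend on the sizes of the forbidden configurations.

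Strong homogeneity is used from the first lemma on. We do not decide whether an infinite primitive homogeneous 3-graph can fail to be strongly homogeneous; this is the only part of Problem~\ref{prob} that the paper leaves open.

\paragraph{Related research.}
The closest earlier result is the classification of metrically homogeneous graphs of diameter~3 by Amato, Cherlin and Macpherson~\cite{ACM}. It covers the primitive homogeneous 3-graphs that use all three colors and omit some triangle with exactly two equal edges, and it does not assume strong homogeneity. Our Case~B falls within that theorem, and we give it a short direct proof. The forcing of a distance by two auxiliary vertices in Lemma~\ref{lem:two} is a standard device of that subject~\cite{ACM,Ch22}. The main new part is Case~A, which includes all 3-graphs containing every such triangle. Aranda~\cite{Ar} classified the homogeneous 3-graphs whose first-order theory is simple. Combining one obstruction for each color into a single configuration, as in Lemma~\ref{lem:t}, is a familiar step in the method of Lachlan and Woodrow~\cite{LW,Ch98}.

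\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:results} states the classification (Theorem~\ref{thm:main}) and its combinatorial core (Theorem~\ref{thm:core}), and Section~\ref{sec:implies} derives the former from the latter. Sections~\ref{sec:core}--\ref{sec:B} prove Theorem~\ref{thm:core}.

\section{Homogeneous 3-graphs}\label{sec:prelim}

\paragraph{3-graphs.}
A \emph{3-graph} is a set of vertices in which every pair $u\ne v$ has a color $uv=vu\in\{1,2,3\}$. Not all colors have to occur. Substructures are always induced. We speak of $c$-edges, $c$-neighbors and (finite) $c$-cliques, and write $\triangle pqr$ for the triangle with edge colors $p,q,r$. We abbreviate $A\cup\{v\}$ to $A+v$ and $A\setminus\{v\}$ to $A-v$.

The class $\Age(\G)$ consists of the finite 3-graphs that embed into $\G$. A \emph{bound} of $\G$ is a finite 3-graph outside $\Age(\G)$ all of whose proper substructures are in $\Age(\G)$. So a finite 3-graph is in $\Age(\G)$ exactly when it contains no bound.

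\paragraph{Amalgamation.}
By Fra\"iss\'e's theorem, a countable homogeneous 3-graph is determined by its age, and the ages of homogeneous 3-graphs are the hereditary classes with the amalgamation property~\cite{Mac}. We call a homogeneous $\G$ \emph{strongly homogeneous} if its age has strong amalgamation. This means that whenever $A+a$ and $A+b$ belong to the age, some choice of the color $ab$ puts $A+a+b$, with $a\neq b$, in the age. If one fixed color always works, the amalgamation is \emph{free}.

A homogeneous 3-graph is \emph{primitive} if its automorphisms preserve no nontrivial equivalence relation. Equivalently, every color that occurs forms a connected graph.

\paragraph{Cells.}
Let $\G$ be countably infinite and strongly homogeneous. For a finite $L\subseteq\G$ and $v\notin L$, the \emph{cell} $[v]_L$ is the set of vertices outside $L$ that have the same colors to $L$ as $v$ has. An automorphism \emph{over $L$} is one that fixes $L$ pointwise. We use two standard facts throughout.
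\begin{itemize}
\item[(F1)] The cells over $L$ are the orbits on $\G\setminus L$ of the automorphisms over $L$. Likewise, for cells $Y,Z$ over $L$, the edges $(y,z)\in Y\times Z$ of a given color form one orbit.
\item[(F2)] If $B\in\Age(\G)$ extends a finite substructure $A$ of $\G$, then $B$ embeds into $\G$ over $A$, and the new vertices can be chosen outside any given finite set. In particular, cells are infinite.
\end{itemize}
For cells $X,Y$ over the same set, possibly equal, $\col(X,Y)$ is the set of colors of edges between $X$ and $Y$. Every $x\in X$ has infinitely many neighbors in $Y$ of each of these colors.

\section{Results}\label{sec:results}

\begin{example}\label{ex:free}
Let $\mathcal F$ be any set of finite 3-graphs, each with at least two vertices and with edges of colors $1$ and $2$ only. The finite 3-graphs that contain no member of $\mathcal F$ have free amalgamation, using color~$3$. We write $\F(\mathcal F)$ for the homogeneous 3-graph with this age.
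\end{example}

\begin{example}\label{ex:E}
Consider the finite 3-graphs that contain none of
\[
\triangle113,\qquad \triangle233,\qquad \triangle333 .
\]
They have strong amalgamation. Indeed, let $A+a$ and $A+b$ be given. If no $w\in A$ has $wa=wb=3$, put $ab=2$. If such a $w$ exists, put $ab=1$. The latter could fail only because of some $u\in A$ with, say, $ua=3$ and $ub=1$. But then $uw=1$, and $u,w,b$ already form $\triangle113$. We write $\E$ for the homogeneous 3-graph with this age. Every color occurs in one of its bounds, so its amalgamation is not free.
\end{example}

Our main result says that there are no other examples.

\begin{theorem}\label{thm:main}
A countably infinite 3-graph is primitive and strongly homogeneous if and only if, after a permutation of the colors, it is isomorphic to $\E$ or to some $\F(\mathcal F)$.
\end{theorem}

The substance of the theorem is the following statement about bounds.

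\begin{theorem}\label{thm:core}
Let $\G$ be a countably infinite, primitive, strongly homogeneous 3-graph. Then either some color occurs in no bound of $\G$ or, after a permutation of the colors, the bounds of $\G$ are exactly $\triangle113$, $\triangle233$ and $\triangle333$.
\end{theorem}

The classification also gives a sharp form of the dichotomy of~\cite{LP} in the primitive case.

\begin{corollary}\label{cor:paths}
A countably infinite, primitive, strongly homogeneous 3-graph is either monochromatic, or has a color whose graph contains arbitrarily long induced paths.
\end{corollary}

\section{Theorem~\ref{thm:core} implies Theorem~\ref{thm:main}}\label{sec:implies}

The structures of Examples~\ref{ex:free} and~\ref{ex:E} are strongly homogeneous. We check that they are primitive. In $\F(\mathcal F)$, any two vertices have a common $3$-neighbor. If a color $c$ occurs, then $\triangle cc3$ is in the age, so the ends of each $3$-edge have a common $c$-neighbor. Hence all occurring colors are connected. In $\E$, the triangles $\triangle112$ and $\triangle123$ show that color $1$ is connected. The triangles $\triangle122$ and $\triangle133$ then show the same for colors $2$ and $3$.

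Conversely, let $\G$ be primitive and strongly homogeneous, and apply Theorem~\ref{thm:core}. If some color occurs in no bound, rename it $3$ and let $\mathcal F$ be the set of bounds. Then $\G$ and $\F(\mathcal F)$ have the same age, so they are isomorphic. Otherwise $\G$ has the age of $\E$, up to renaming the colors.

For Corollary~\ref{cor:paths}, suppose that a color $c\ne3$ occurs in $\F(\mathcal F)$. A path of $c$-edges, with all other pairs colored $3$, contains no member of $\mathcal F$, so it embeds. Into $\E$, every finite 3-graph with colors $1$ and $2$ embeds.

\section{Proof of Theorem~\ref{thm:core}}\label{sec:core}

For the rest of the paper $\G$ is countably infinite, primitive and strongly homogeneous.

\paragraph{Sketch of the proof.}
We first choose a color $t$ (Lemma~\ref{lem:t}) and show that every cell is connected by $t$-edges (Lemma~\ref{lem:conn}). A bound containing a $t$-edge gives three cells among which a certain triangle is missing, although each of its edges is present. Lemmas~\ref{lem:transfer}--\ref{lem:step} produce such triangles from four-vertex configurations that we call lockable squares. The proof then splits according to the diameter of the graph of $t$-edges. In Case~A all squares are lockable and $t$ occurs in no bound. In Case~B enough squares are lockable to identify $\G$ with $\E$.

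\subsection{Twins and locks}

For colors $c,d$, write $c\preceq d$ if changing one $c$-edge into a $d$-edge in any member of $\Age(\G)$ always gives a member of $\Age(\G)$. This is a quasi-order. By (F2), if $c\in\col(Y,Z)$ and $c\preceq d$, then $d\in\col(Y,Z)$. We call this \emph{recoloring}.

\begin{lemma}\label{lem:t}
There is a color $t$ with the following properties.
\begin{enumerate}
\item[(a)] Every cell contains a $t$-edge.
\item[(b)] If $t\preceq c$, then $c\preceq t$.
\item[(c)] For every $t$-edge $\{a,b\}$ there is a finite set $W$, not containing $a$ or $b$, such that every edge between $[a]_W$ and $[b]_W$ has a color $\preceq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that for each color $c$ some cell, over a set $L_c$, contains no $c$-edge. The automorphism group is transitive, so we may assume that these three cells share a vertex $v$. Then the cell of $v$ over $L_1\cup L_2\cup L_3$ contains no edge at all, although it is infinite. So some color satisfies (a). By recoloring, the colors satisfying (a) are closed upwards under $\preceq$. A maximal one satisfies (b) as well.

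For (c), consider a color $c$ with $t\not\preceq c$. Some member of $\Age(\G)$ has a $t$-edge that cannot be changed to $c$. Embed it so that this edge becomes $\{a,b\}$, and let $W_c$ be the set of its other vertices. There is no $c$-edge between $[a]_{W_c}$ and $[b]_{W_c}$. Let $W$ be the union of the sets $W_c$. Every color between $[a]_W$ and $[b]_W$ is then $\succeq t$, and hence $\preceq t$ by (b).
\end{proof}

We fix such a $t$. A set $W$ as in (c) \emph{locks} the edge $\{a,b\}$. Any larger finite set avoiding $a$ and $b$ locks it too. From now on the words \emph{adjacent}, \emph{path}, \emph{distance}, \emph{connected} and \emph{component} refer to $t$-edges. We say that $x$ \emph{shows} a set $\Delta$ of colors on a set $I\not\ni x$ if $\Delta=\{xy : y\in I\}$.

By (a) and (F1), every $y\notin L$ has a \emph{twin over $L$}, that is, an adjacent vertex in $[y]_L$. Repeating this, we can replace $y$ by an arbitrarily large $t$-clique inside $[y]_L$. Together with (F1) and (F2), this has two consequences for cells $X,Y$ over the same set.
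\begin{itemize}
\item[(T1)] Suppose that a vertex of $X$ shows $\Delta$ on a $t$-clique in $Y$. Then for every $t$-clique $I\subseteq Y$ and every map $f:I\to\Delta$, infinitely many $x\in X$ satisfy $xy=f(y)$ for all $y\in I$.
\item[(T2)] If $c\in\col(X,Y)$, then the ends of every $t$-edge in $Y$ have infinitely many common $c$-neighbors in $X$.
\end{itemize}

\subsection{Cells are connected}

Let $P$ be a cell over $L$, and let $s\notin L$. For a color $p$, put
\[
P_p(s)=\{y\in P-s : sy=p\}.
\]
The nonempty sets of this form are cells over $L+s$.

\begin{lemma}\label{lem:point}
If $y\in P-s$ is adjacent to $z,z'\in P_p(s)$, then $z$ and $z'$ lie in the same component of $P_p(s)$.
\end{lemma}

\begin{proof}
Let $q=sy$. We may assume $q\ne p$ and $z\ne z'$. Put $S=[s]_L$. By (F1), whether two distinct vertices of $P_p(s)$ lie in the same component depends only on the color between them. Moreover, the criterion is the same for all the cells $P_p(s')$ with $s'\in S$.

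Call a set of colors \emph{mixed} if some vertex of $S$ shows it on a $t$-clique in $P$. The clique $\{y,z\}$ witnesses that $\{p,q\}$ is mixed. Let $\Delta\supseteq\{p,q\}$ be a maximal mixed set. By (T1) and (F1), there are a $t$-clique $I=\{y_{ij} : i,j\in\Delta\}$ in $P-s$ and a vertex $s'\in S-s$ outside $I$ such that
\[
s\,y_{ij}=i,\qquad s'y_{ij}=j\qquad(i,j\in\Delta).
\]
Let $Y=\{y_{qj} : j\in\Delta\}$. Replace $y$ by a clique of $|\Delta|$ twins over $L\cup\{s,z,z'\}$, and move this clique onto $Y$ by an automorphism over $L+s$. This does not change the color $zz'$. So we may assume that $z$ and $z'$ are adjacent to all of $Y$ and, by (F2), that they lie outside $I+s'$.

On the $t$-clique $Y+z$ the vertex $s'$ shows $\Delta\cup\{s'z\}$. By maximality of $\Delta$, the color $j=s'z$ belongs to $\Delta$. Hence some automorphism over $L\cup\{s,s',y_{qp}\}$ sends $y_{pj}$ to $z$. Let $z_0$ be the image of $y_{pp}$. It lies in $P_p(s)\cap P_p(s')$, it is adjacent to $y_{qp}$, and it is equal or adjacent to $z$. In the same way we obtain $z_0'$ from $z'$.

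Since $y_{qp}\in P_p(s')$, the vertices $z_0$ and $z_0'$ lie in one component of $P_p(s')$. By the first paragraph they also lie in one component of $P_p(s)$. That component contains $z$ and $z'$.
\end{proof}

\begin{lemma}\label{lem:conn}
Every cell is connected.
\end{lemma}

\begin{proof}
We use induction on the number of parameters. The only cell over $\emptyset$ is $\G$, which is connected by primitivity. Let $P$ be a connected cell over $L$, and let $s\notin L$. Write $P_p=P_p(s)$, and suppose that $z,z'$ lie in different components of $P_p$.

All distances in this proof are measured in $P$. By (F1) the distance between two vertices depends only on their color, so it is at most $3$. Choose a shortest path from $z$ to $z'$ in $P$. It can be taken to avoid $s$, since an occurrence of $s$ can be replaced by a twin. By Lemma~\ref{lem:point} it has the form $z,y,y',z'$. So the three colors correspond bijectively to the distances $1,2,3$.

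Let $q=sy$ and $r=sy'$. Lemma~\ref{lem:point} gives $q,r\ne p$. Also $q\ne r$: otherwise, by (T2), $y$ and $y'$ would have a common adjacent vertex in $P_p$, and Lemma~\ref{lem:point} would put it in the components of both $z$ and $z'$. Thus $P-s=P_p\cup P_q\cup P_r$.

Let $C$ be the component of $z$ in $P_p$. We claim that $y$ is adjacent to all of $C$. If not, then, as $C$ is connected, some $u\in C$ is at distance $2$ from $y$. So is $z'$, hence $yu=yz'$, and an automorphism over $L\cup\{s,y\}$ sends $u$ to $z'$. This automorphism preserves $C$, which is the only component of $P_p$ containing vertices adjacent to $y$. But $z'\notin C$, a contradiction. By symmetry, $y'$ is adjacent to the whole component of $z'$. By (F1) and Lemma~\ref{lem:point} we conclude:
\begin{quote}
a vertex of $P-s$ that lies outside $C$ and is adjacent to a vertex of $C$ is adjacent to all of $C$.
\end{quote}

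Take a twin $z_1\in C$ of $z$. By (F1) and (F2), the edge $(z,z_1)$ begins a path $z,z_1,v,w$ in $P-s$ whose ends are at distance $3$. The vertex $v$ is adjacent to $z_1$ but not to $z$, so $v\in C$. Then $w$ is adjacent to $v$ but not to $z$, so $w\in C$. Now $y$ is adjacent to both $z$ and $w$, a contradiction.
\end{proof}

For cells $X,Y$ over the same set, let $\Gamma(X,Y)$ be the following graph on $\col(X,Y)$. Two colors $p,q$ are \emph{joined} if there are $x\in X$ and a $t$-edge $\{y,y'\}\subseteq Y$ with $xy=p$ and $xy'=q$. Note that the $t$-edge lies in the second cell. By (T2), every color in $\col(X,Y)$ is joined to itself.

\begin{corollary}\label{cor:conn}
The graph $\Gamma(X,Y)$ is connected.
\end{corollary}

\begin{proof}
Fix $x\in X$. The set $Y-x$ is connected, because on a path in $Y$ the vertex $x$ can be replaced by a twin. All colors of $\col(X,Y)$ occur between $x$ and $Y-x$, and a path in $Y-x$ gives a walk in $\Gamma(X,Y)$.
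\end{proof}

\subsection{Lockable squares}

A \emph{square} is a tuple $(x,x';y,y')$ of four distinct vertices with $xx'=yy'=t$. Its \emph{pattern} is the matrix
\[
\begin{pmatrix} xy & xy'\\ x'y & x'y'\end{pmatrix}.
\]
The square is \emph{lockable} if there is a finite set $W$, disjoint from it, that locks $\{y,y'\}$ and satisfies $[x]_W=[x']_W$. By homogeneity, lockability depends only on the pattern.

The next lemma is the central device of the proof. It lets a single vertex take over the colors $xy$ and $x'y'$, whatever other parameters are present.

\begin{lemma}\label{lem:transfer}
Let $(x,x';y,y')$ be a lockable square, disjoint from a finite set $L$, and suppose $[x]_L=[x']_L$. Then there is $z\in[y']_L$ with $yz=t$ and $xz=x'y'$.
\end{lemma}

\begin{proof}
Let $W$ witness lockability. Then $x$ and $x'$ lie in the same cell over $L\cup W$, so an automorphism over $L\cup W$ sends $x'$ to $x$. The image $z$ of $y'$ lies in $[y']_{L\cup W}$ and satisfies $xz=x'y'$. The vertices with these two properties form a cell, so we can take $z\ne y$. Since $W$ locks $\{y,y'\}$, we have $yz\preceq t$. Recoloring between the cells $[y]_{L+x}$ and $[z]_{L+x}$ gives the required vertex.
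\end{proof}

\begin{lemma}\label{lem:supply}
Let $X,Y$ be cells over $L$, and suppose that a vertex of $X$ shows $\Delta$ on a $t$-clique in $Y$. Then there are a finite set $W\supseteq L$ and cells $X'\subseteq X$ and $A,B\subseteq Y$ over $W$ such that:
\begin{enumerate}
\item[(a)] a vertex of $X'$ shows $\Delta$ on a $t$-clique in $A$ and also on a $t$-clique in $B$;
\item[(b)] if $p,p'$ are joined in $\Gamma(A,X')$ and $q,q'$ are joined in $\Gamma(B,X')$, then there is a lockable square $(x,x';y,y')$ with $x,x'\in X'$, $y\in A$, $y'\in B$ and pattern
$\left(\begin{smallmatrix}p&q\\ p'&q'\end{smallmatrix}\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $t$-edge $\{a,b\}\subseteq Y$ and a set $W\supseteq L$ that locks it. Put $A=[a]_W$ and $B=[b]_W$. Using twins, replace $a$ and $b$ by disjoint $t$-cliques in $A$ and $B$, each of size $|\Delta|$, whose union is a $t$-clique. By (T1), some vertex of $X\setminus W$ shows $\Delta$ on each of the two cliques. Let $X'$ be its cell over $W$. This gives (a).

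For (b), fix a $t$-edge $(x,x')$ in $X'$. By (F1) and (F2) there are distinct $y\in A$ and $y'\in B$ with $(xy,x'y)=(p,p')$ and $(xy',x'y')=(q,q')$. We have $yy'\preceq t$, so by recoloring over $W\cup\{x,x'\}$ we may assume $yy'=t$. The set $W$ witnesses that the square is lockable.
\end{proof}

We now relate squares to bounds. A \emph{frame} is a triple $(X,Y,Z)$ of cells over the same finite set with $t\in\col(Y,Z)$. For a frame, put
\[
\Sigma=\{(xy,xz) : x\in X,\ y\in Y,\ z\in Z \text{ are distinct and } yz=t\}.
\]

\begin{lemma}\label{lem:step}
\leavevmode
\begin{enumerate}
\item[(a)] In any frame, for each $p\in\col(X,Y)$ there is $r$ with $(p,r)\in\Sigma$.
\item[(b)] In any frame, suppose that $(p,r)\in\Sigma$ and that $r,q$ are joined in $\Gamma(Z,X)$. Then there is a square with pattern $\left(\begin{smallmatrix}p&r\\ p'&q\end{smallmatrix}\right)$ for some $p'\in\col(X,Y)$. If this square is lockable, then $(p,q)\in\Sigma$.
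\item[(c)] Let $F$ be a bound with a $t$-edge $\{a,b\}$, and let $s$ be a third vertex of $F$. Then in some frame the pair $(sa,sb)$ belongs to $\col(X,Y)\times\col(X,Z)$ but not to $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a $t$-edge $(y,z)\in Y\times Z$ and a $p$-neighbor $x\ne z$ of $y$ in $X$.

For (b), let $x,y,z$ witness $(p,r)\in\Sigma$. By (F1) and (F2) there is $x'\in X-y$ with $xx'=t$ and $x'z=q$. The square $(x,x';y,z)$ has the stated form. If it is lockable, Lemma~\ref{lem:transfer} gives $z'\in Z$ with $yz'=t$ and $xz'=q$.

For (c), embed $L=F\setminus\{s,a,b\}$ into $\G$. Let $X,Y,Z$ be the cells of the vertices that have the same colors to $L$ as $s,a,b$, respectively. The structures $F-s$, $F-b$ and $F-a$ lie in the age. So these cells are nonempty, and $t\in\col(Y,Z)$, $sa\in\col(X,Y)$, $sb\in\col(X,Z)$. Vertices witnessing $(sa,sb)\in\Sigma$ would complete $L$ to a copy of $F$.
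\end{proof}

The distance between two vertices of $\G$ depends only on their color. Hence one of the following holds:
\begin{enumerate}
\item[A)] any two vertices are at distance at most $2$;
\item[B)] the three colors correspond bijectively to the distances $1,2,3$.
\end{enumerate}

\section{Case A) in the proof of Theorem~\ref{thm:core}}\label{sec:A}

We show that $t$ occurs in no bound. In this section, ``all colors'' means all colors that occur in $\G$. The assumption A) says that $\triangle ttc\in\Age(\G)$ for each of them.

\begin{lemma}\label{lem:mix}
Some vertex shows all colors on a $t$-clique.
\end{lemma}

\begin{proof}
If at most two colors occur, this is immediate from A). So let the colors be $t,p,q$, and suppose that the lemma fails. Take a $t$-edge $\{x,y\}$. By A) there are $z,z'$ adjacent to $y$ with $xz=p$ and $xz'=q$. The set $\{y,z,z'\}$ cannot be a $t$-clique, so $zz'\ne t$. By symmetry we may assume $zz'=p$.

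Write $N(u,v)$ for the set of vertices adjacent to both $u$ and $v$. The set $N(z,z')$ is a cell over $\{z,z'\}$, and it contains the vertex $y$, which is adjacent to $x$. Suppose that some vertex of this cell is not adjacent to $x$. By Lemma~\ref{lem:conn} the cell then contains a $t$-edge $\{u,u'\}$ with $xu=t$ and $xu'\in\{p,q\}$. So $x$ shows all colors on one of the $t$-cliques $\{u,u',z\}$ and $\{u,u',z'\}$, contrary to our assumption. Therefore $N(z,z')\subseteq N(z,x)$.

Since $zx=zz'=p$, an automorphism over $\{z\}$ exchanges $x$ and $z'$. Hence $N(z,z')=N(z,x)$. Let $Q$ be the cell of $p$-neighbors of $z$. We have shown that the map $u\mapsto N(z,u)$ on $Q$ takes equal values at the ends of the $q$-edge $\{x,z'\}$. By (F1), the same holds for every $q$-edge in $Q$. By (T2), it holds for every $t$-edge in $Q$. As $Q$ is connected, the map is constant.

Its value is nonempty and is invariant under the automorphisms over $\{z\}$. So it is the set of all vertices adjacent to $z$, and each of these is adjacent to $x$. But a twin of $z$ over $\{x\}$ is adjacent to $z$ and has color $p\ne t$ to $x$.
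\end{proof}

\begin{lemma}\label{lem:all}
Every square is lockable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mix}, we can apply Lemma~\ref{lem:supply} over $\emptyset$ with $\Delta$ the set of all colors. We obtain cells $X,A,B$ over a set $W$. By Lemma~\ref{lem:supply}(b) it suffices to prove that any two colors are joined in $\Gamma(A,X)$ and in $\Gamma(B,X)$. The two cases are alike, and we treat the first.

Suppose that $p,q$ are not joined in $\Gamma(A,X)$. By Corollary~\ref{cor:conn} there is a third color $m$, and apart from loops $\Gamma(A,X)$ is the path $p,m,q$. A vertex of $X$ shows all colors on a $t$-clique in $A$, so Lemma~\ref{lem:supply} applies again, now to $X$ and $A$. It gives cells $X'\subseteq X$ and $A',B'\subseteq A$. The graphs $\Gamma(A',X')$ and $\Gamma(B',X')$ are connected subgraphs of $\Gamma(A,X)$ on all three colors, so both equal $\Gamma(A,X)$. We therefore get a lockable square $(x,x';y,y')$ with $x,x'\in X$, with $y,y'\in A$, and with pattern
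\[
\begin{pmatrix}p&m\\ m&q\end{pmatrix}.
\]
This matrix is symmetric. So the square $(y,y';x,x')$ has the same pattern, and it is lockable too. Apply Lemma~\ref{lem:transfer} to it over $W$, using $[y]_W=[y']_W=A$. We obtain $z\in X$ with $xz=t$ and $yz=q$. Since $yx=p$, the colors $p$ and $q$ are joined in $\Gamma(A,X)$, a contradiction.
\end{proof}

Now consider any frame and any $p\in\col(X,Y)$. The set $\{q : (p,q)\in\Sigma\}$ is nonempty by Lemma~\ref{lem:step}(a). It is closed under joins in $\Gamma(Z,X)$ by Lemmas~\ref{lem:step}(b) and~\ref{lem:all}. By Corollary~\ref{cor:conn} it is all of $\col(X,Z)$. Thus
\[
\Sigma=\col(X,Y)\times\col(X,Z).
\]
By Lemma~\ref{lem:step}(c), no bound with three or more vertices has a $t$-edge. A single $t$-edge is not a bound either. This proves Theorem~\ref{thm:core} in Case~A).

\section{Case B) in the proof of Theorem~\ref{thm:core}}\label{sec:B}

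Rename the colors so that the color of an edge is the distance between its ends. Then $t=1$, the triangles $\triangle112$ and $\triangle123$ are in the age, and $\triangle113$ is a bound. Colors $1$ and $3$ are never joined. So by Corollary~\ref{cor:conn} every set $\col(X,Y)$ is an interval, and its consecutive elements are joined in $\Gamma(X,Y)$.

\begin{lemma}\label{lem:one}
The only bound with a $1$-edge is $\triangle113$.
\end{lemma}

\begin{proof}
Let $\Delta$ be $\{1,2\}$ or $\{2,3\}$. Some vertex shows $\Delta$ on a $1$-edge, and we apply Lemma~\ref{lem:supply} over $\emptyset$. Any two elements of $\Delta$ are joined in both resulting graphs. Hence every square whose pattern has all its entries in $\Delta$ is lockable.

Fix a frame. We first show:
\begin{equation}\label{eq:move}
\text{if $(p,r)\in\Sigma$, \ $q\in\col(X,Z)$, \ $|q-r|=1$ \ and \ $|p-q|\le1$, \ then $(p,q)\in\Sigma$.}
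\end{equation}
Lemma~\ref{lem:step}(b) gives a square with pattern $\left(\begin{smallmatrix}p&r\\ p'&q\end{smallmatrix}\right)$. Entries in one row or one column differ by at most $1$, and so do $p$ and $q$. Unless $\{p',r\}=\{1,3\}$, the square is therefore lockable and we are done.

In the remaining case $p=q=2$. The colors $2$ and $p'$ are joined in $\Gamma(X,Y)$. So there are $x\in X$ and a $1$-edge $\{y,y'\}\subseteq Y$ with $xy=2$ and $xy'=p'$. By (T2), some $z\in Z-x$ is adjacent to both $y$ and $y'$. Then $xz\ne r$, because $|p'-r|=2$. Hence the set $R=\{c : (2,c)\in\Sigma\}$ contains $r$ and another color. This set consists of the colors between two cells over the parameters of the frame together with $y$, namely the $2$-neighbors of $y$ in $X$ and the $1$-neighbors of $y$ in $Z$. So $R$ is an interval. As $r\in\{1,3\}$, it contains $2$. This proves~\eqref{eq:move}.

Starting from Lemma~\ref{lem:step}(a) and applying~\eqref{eq:move} at most twice, we see that $\Sigma$ contains every $(p,q)\in\col(X,Y)\times\col(X,Z)$ with $|p-q|\le1$. Now let $F$ be a bound with a $1$-edge $\{a,b\}$. It has a third vertex $s$, and Lemma~\ref{lem:step}(c) gives $\{sa,sb\}=\{1,3\}$. So $F$ contains $\triangle113$, and hence equals it.
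\end{proof}

We also record that
\begin{equation}\label{eq:333}
\triangle233\notin\Age(\G)\quad\text{implies}\quad\triangle333\notin\Age(\G).
\end{equation}
Indeed, under the assumption, the cell of $3$-neighbors of a vertex has no $2$-edge. It is connected and omits $\triangle113$, so all its edges have color $1$.

\begin{lemma}\label{lem:two}
No bound other than $\triangle233$ has a $2$-edge.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $n\ge3$ be the least size of a counterexample. By Lemma~\ref{lem:one}, a counterexample $F$ uses only the colors $2$ and $3$.

In both cases below we choose a $2$-edge $\{a,b\}$ of $F$, put $H=F\setminus\{a,b\}$, and add two vertices $w,w'$ with
\[
wa=wb=1,\qquad w'a=1,\qquad w'b=3 .
\]
We then show that $B_a=H+w+w'+a$ and $B_b=H+w+w'+b$ belong to $\Age(\G)$. This contradicts strong amalgamation: the color $ab=2$ produces $F$, while $ab=1$ and $ab=3$ produce $\triangle113$ with $w'$ and $w$, respectively.

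\medskip\noindent\textbf{Case $1^\circ$.} \emph{Some counterexample $F$ of size $n$ has two $2$-edges $\{h,a\}$ and $\{a,b\}$ with $h\ne b$.}

If $\triangle233$ is a bound, then by~\eqref{eq:333} the $3$-edges of $F$ are pairwise disjoint. In that situation, if $b$ has a $3$-neighbor in $F$, this neighbor has color $2$ to $a$, and we take it as $h$. Put $w'h=1$, and give color $2$ to all the remaining new edges, including $ww'$.

Neither $B_a$ nor $B_b$ contains $\triangle113$. The only pairs of $1$-edges with a common vertex lie on the paths $w,a,w'$ and $a,w',h$, and $ww'=ah=2$.

Let $K$ be any other bound contained in $B_a$ or $B_b$. It has no $1$-edge. It contains $w$ or $w'$, since otherwise it is a proper substructure of $F$. Each of $B_a,B_b$ has $n+1$ vertices and contains two disjoint $1$-edges, so $|K|<n$. By minimality of $n$, the bound $K$ is $\triangle233$ or a $3$-clique with at least three vertices. In either case every vertex of $K$ lies on a $3$-edge of $K$. The only $3$-edge at $w$ or $w'$ is $\{w',b\}$. So $K$ contains $w'$ and $b$, and it is not a $3$-clique. Thus $K=\triangle233$, and its third vertex is a $3$-neighbor of $b$ in $H$. That vertex is not $h$, because $w'h=1$. This contradicts the choice of $h$. Hence $B_a$ and $B_b$ are in the age.

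\medskip\noindent\textbf{Case $2^\circ$.} \emph{In every counterexample of size $n$, the $2$-edges are pairwise disjoint.}

Let $F$ be one of them. Then $n\ge4$ and $F$ properly contains $\triangle233$, so this triangle is in the age. Take any $2$-edge $\{a,b\}$ of $F$, and give color $2$ to all the remaining new edges.

As before, $\triangle113$ does not occur, and any other bound $K$ in $B_a$ or $B_b$ has no $1$-edge and contains $w$ or $w'$. So $K$ is contained in $H+w+w'$ or in $H+w'+b$. It has at least three vertices, and therefore has a $2$-edge. By minimality of $n$, it is the whole of one of these two structures. But each of them has at least two $2$-edges at $w'$, contrary to the assumption of this case. Again $B_a$ and $B_b$ are in the age.
\end{proof}

It remains to see that $\triangle233$ is in fact a bound. The triangle $\triangle123$ is in the age and $\triangle113$ is not, so $2\not\preceq1$. By Lemma~\ref{lem:t}(b), also $1\not\preceq2$. Hence changing some $1$-edge to color $2$ in some member of the age creates a bound, and this bound contains the changed edge. By Lemma~\ref{lem:two} it is $\triangle233$. By~\eqref{eq:333}, $\triangle333$ is a bound as well.

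By Lemmas~\ref{lem:one} and~\ref{lem:two}, any further bound would be a $3$-clique, and the only $3$-clique that is a bound is $\triangle333$. So the bounds of $\G$ are exactly $\triangle113$, $\triangle233$ and $\triangle333$. This completes the proof of Theorem~\ref{thm:core}.

\end{document}
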